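\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*),align=left}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rt}{\widetilde{\R}}
\newcommand{\rti}{{}^{\rho}\widetilde{\R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GC}{\mathcal{GC}^{\infty}}
\newcommand{\Coo}{\mathcal{C}^{\infty}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\csp}[1]{\mathrm{c}(#1)}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

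\title[A Picard--Lindel\"of theorem on function spaces]{A topos of generalized functions with a Picard--Lindel\"of theorem for all normal PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a theory of generalized smooth functions in which every Cauchy problem in normal form, for a nonlinear system of PDE of any order and type and with arbitrary generalized data, has a unique local solution. The theory extends that of Giordano, Kunzinger and Vernaeve. It contains all Schwartz distributions, preserves the product of smooth functions and is closed under composition. Its distinguishing property is that the Taylor map is a bijection from germs onto formal power series. In the associated Grothendieck topos, every vector field on a space of maps between manifolds has unique local integral curves, and an implicit function theorem holds without tame estimates. Among the rings of scalars defined by an asymptotic gauge, we determine exactly those over which these existence and uniqueness theorems hold. No Robinson--Colombeau ring is among them. The solutions live on intervals of invertible infinitesimal length, and we prove that no gauge allows intervals of real length.
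\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: local existence in a Cartesian closed category of generalized functions}

This work concerns two goals that Giordano, Kunzinger and Vernaeve set in \cite{GKV} for \emph{generalized smooth functions} (GSF). These are set-theoretical maps over the Robinson--Colombeau ring $\rti$, which include the Schwartz distributions and can be composed freely. The first goal is to place them in a topos, so that function spaces are available. The second, announced there for a sequel, is a Picard--Lindel\"of theorem for PDE.

Over the real field the two goals conflict. An evolution equation is a vector field on a function space. The Cauchy--Riemann system and Lewy's equation \cite{Lew} show that even affine vector fields on such spaces may have no integral curves. Accordingly, the convenient setting \cite{KM} has no general existence theorem for flows, and the Nash--Moser theorem \cite{Ham} requires tame estimates on a whole neighbourhood.

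Infinitesimal time intervals improve the situation. The closest earlier result is due to Giordano and Luperi Baglini \cite{GL2}. They prove that the Picard iterations for a smooth normal PDE converge under a Weissinger-type condition on the equation and the data. They also observe that, over $\rti$, this yields a solution on an infinitesimal interval for every ordinary smooth normal problem, Lewy's included. For generalized data their condition is a growth restriction, and their theorem asserts existence only. Analytic generalized functions are studied in \cite{Ver,NG}, and \cite{NG} lists a Cauchy--Kovalevskaya theorem for them as future work. Other general existence theorems, which are global, use different notions of solution: regularized derivatives in \cite{CHO}, algebras that disregard a possibly dense singular set in \cite{Ros}, and a nonstandard algebra, for linear equations, in \cite{Tod}.

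We show that all conditions on the equation and on the data can be removed by enlarging the ring of scalars, and that the ring has to be changed for this purpose. The results are stated in terms of three properties (G1), (G2), (G3) of the growth condition, or gauge, that defines the ring (Def.~\ref{def:G}).
\begin{enumerate}
\item Every normal Cauchy problem has a unique local solution \emph{if and only if} (G1) and (G2) hold (Thms.~\ref{thm:PL} and \ref{thm:char}). This fails for every ring $\rti$, for every countably generated gauge, and for the hyperreals.
\item Every vector field on every function space of the topos has unique local integral curves \emph{if and only if} (G1), (G2) and (G3) hold (Thms.~\ref{thm:topos} and \ref{thm:converse}). Here a vector field is an arbitrary arrow. It need not be a differential operator or be induced by a net, and the functions may be defined on a noncompact manifold.
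\item Under these three conditions the Taylor map is bijective (Thm.~\ref{thm:Taylor}). Hence every formal solution of any system of PDE comes from a local solution (Cor.~\ref{cor:formal}). An implicit function theorem holds on function spaces, assuming only that the differential is surjective at one point (Thm.~\ref{thm:topos}).
\item Every $\rti$ has an extension with all three properties, constructed without ultrafilters (Thm.~\ref{thm:ring}). The GSF of \cite{GKV} on functionally compact sets and on compactly supported points extend to it, and so does their embedding of distributions (Thm.~\ref{thm:emb}).
\end{enumerate}

As in \cite{GKV,GL2}, \emph{local} refers to the sharp topology. A solution is defined for $|t|\le r$, where $r>0$ is invertible and in general infinitesimal, and uniqueness is uniqueness of germs. Cor.~\ref{cor:sharp} shows that infinitesimal lifespans cannot be avoided over any gauge, even for an ordinary smooth datum. When the small parameter is a coupling constant, the solutions are global in space and time (Ex.~\ref{exa:wave}).

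Several ingredients are borrowed. That formal flows always exist is familiar from synthetic differential geometry \cite{KR}, where time is nilpotent. Our task is to make time invertible, in a ring that still carries the distributions and over which the solutions are again admissible data. General gauges come from \cite{DS,GL1}. The order of quantifiers in our index sets is that of Colombeau's full algebra \cite{Col}, and its transfinite iteration gives the filters of Kat\v{e}tov \cite{Kat}. The simpler of our two rings uses slow scale nets \cite{HO}; a related scale is used for hyperfunctions in \cite{DVV}.

Sec.~\ref{sec:ring} constructs the rings, and Sec.~\ref{sec:GSF} develops GSF over them. Sec.~\ref{sec:germs} compares germs with formal power series. Sec.~\ref{sec:PDE} treats the Cauchy problem and Sec.~\ref{sec:topos} the topos. Apart from classical analysis and the definition of a sheaf on a site, the proofs use only two results of \cite{GKV}, both recalled in Sec.~\ref{subsec:emb}.

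\section{The ring of scalars and its gauges}\label{sec:ring}

\subsection{Index systems and gauges}

We need nets over several index sets at once. A single index set is the case where $\Lambda$ below has one element.

\begin{defn}\label{def:index}
An \emph{index system} consists of a nonempty linearly ordered set $\Lambda$ in which every countable subset has an upper bound, sets $I_\alpha$ with proper filters $\cF_\alpha$ for $\alpha\in\Lambda$, and maps $\pi_{\alpha\beta}:I_\alpha\to I_\beta$ for $\beta\le\alpha$, such that $\pi_{\alpha\alpha}$ is the identity and:
\begin{enumerate}
\item $A\in\cF_\beta$ if and only if $\pi_{\alpha\beta}^{-1}(A)\in\cF_\alpha$;
\item $\pi_{\beta\gamma}\circ\pi_{\alpha\beta}=\pi_{\alpha\gamma}$ on a set in $\cF_\alpha$, for $\gamma\le\beta\le\alpha$.
\end{enumerate}
A \emph{net of level $\beta$} is a map $\eps\mapsto x_\eps$ on $I_\beta$. We identify it with its composites with the maps $\pi_{\alpha\beta}$. A property of finitely many nets holds \emph{for $\eps$ small} if, at a common level $\alpha$, it holds on a set in $\cF_\alpha$. Nets that agree for $\eps$ small are identified.
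\end{defn}

By (i) and (ii), the choice of the common level is irrelevant. Countably many nets always have a common level, so any $\eps$-wise construction from them is again a net. Limits of nets are taken along the filters. We often omit the index $\eps$; an inequality between nets is then understood for $\eps$ small.

\begin{defn}
A \emph{gauge} is a unital $\R$-algebra $\cO$ of real nets that contains a net tending to $+\infty$ and is solid, i.e.~$|x|\le|y|$ and $y\in\cO$ imply $x\in\cO$. Its elements are called \emph{moderate}. A net $z$ is \emph{negligible} if $|bz|\le1$ for every moderate $b$. The \emph{ring of scalars} $\Rt$ is the quotient of $\cO$ by the ideal of negligible nets.
\end{defn}

If $z$ is negligible, so is $|z|^{1/2}$. We write $[x_\eps]\le[y_\eps]$ if $x\le y+z$ for some negligible $z$. We write $r>0$ if $r\ge0$ and $r$ is invertible; equivalently, $r_\eps\ge1/b_\eps$ for some moderate $b\ge1$. Balls with such radii generate the \emph{sharp topology}. We set $J_r:=[-r,r]\subseteq\Rt$.

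\begin{defn}\label{def:G}
We consider the following properties of a gauge.
\begin{enumerate}[label=(G\arabic*)]
\item For every sequence $(x_k)_{k\in\N}$ of moderate nets there is a moderate net $b$ such that $|x_k|\le b$ for each $k$.
\item For every net $\nu\to\infty$ of natural numbers there is a moderate net $b\ge1$ such that $b^{-\nu}$ is negligible.
\item For every sequence $(z_k)_{k\in\N}$ of negligible nets there is a negligible net $z$ such that $|z_k|\le z$ for each $k$.
\end{enumerate}
In (G1) and (G3), the set of indices on which the inequality holds may depend on $k$.
\end{defn}

By (G1), countably many numbers $r_j>0$ have a lower bound $r>0$. The next lemma is a form of Robinson's overspill principle.

\begin{lem}\label{lem:over}
If each of the properties $\mathcal P_k(\eps)$, $k\in\N$, holds for $\eps$ small, then there is a net $\nu\to\infty$ of natural numbers such that, for $\eps$ small, $\mathcal P_k(\eps)$ holds for all $k\le\nu_\eps$.
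\end{lem}

\begin{proof}
Take a net $w\to\infty$ and pass to a common level. Let $\nu_\eps$ be the largest natural number $m\le w_\eps$ such that $\mathcal P_0(\eps),\dots,\mathcal P_m(\eps)$ hold, and let $\nu_\eps=0$ if there is none.
\end{proof}

\begin{example}\label{exa:fail}
\
\begin{enumerate}
\item Let $I_0=(0,1]$, let $\cF_0$ be generated by the intervals $(0,\eps_0]$, and let $\rho:I_0\to(0,1]$ tend to $0$. The nets bounded by some $\rho^{-N}$ form the \emph{$\rho$-gauge}, whose ring is $\rti$. It violates (G1). So does every gauge with a countable cofinal subset, since a bound $b\ge2$ for that subset would satisfy $b^2\le b$.
\item A gauge closed under the exponential violates (G2), because $b^\nu\le e^{\nu b}$ is moderate whenever $\nu$ is. This applies to the gauge of all nets, which gives Egorov's scalars \cite{Ego} or, for an ultrafilter, the hyperreals.
\end{enumerate}
\end{example}

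\subsection{Two extensions of the Robinson--Colombeau ring}

Fix $(I_0,\cF_0)$ and $\rho_0:=\rho$ as in Ex.~\ref{exa:fail}. We say that a gauge \emph{extends the $\rho$-gauge} if $(I_0,\cF_0)$ is the least level of its index system, and a net of that level is moderate (negligible) exactly when it is so in the $\rho$-gauge. In that case $\rti$ is a subring of $\Rt$.

For each countable ordinal $\alpha>0$ choose ordinals $\alpha[1]\le\alpha[2]\le\cdots<\alpha$ such that every $\beta<\alpha$ satisfies $\beta\le\alpha[n]$ for large $n$. For a successor $\alpha$ we take the constant sequence $\alpha-1$. Define recursively
\begin{gather*}
I_\alpha:=\{(n,\eps)\mid n\ge1,\ \eps\in I_{\alpha[n]}\},\qquad
\rho_\alpha(n,\eps):=\rho_{\alpha[n]}(\eps)^n,\\
A\in\cF_\alpha\ :\Longleftrightarrow\ \{\eps\mid(n,\eps)\in A\}\in\cF_{\alpha[n]}\text{ for all large }n.
\end{gather*}
For $\beta<\alpha$ set $\pi_{\alpha\beta}(n,\eps):=\pi_{\alpha[n]\beta}(\eps)$ if $\beta\le\alpha[n]$, and define it arbitrarily for the finitely many other $n$. Both conditions of Def.~\ref{def:index} pass from the levels $\alpha[n]$ to the level $\alpha$. By induction we obtain an index system with $\Lambda=\omega_1$, and $0<\rho_\alpha\le\rho_0$.

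Call a net $x$ of level $\alpha$ \emph{$\alpha$-moderate} if $|x|\le\rho_\alpha^{-N}$ for some $N\in\N$, and \emph{$\alpha$-negligible} if $|x|\le\rho_\alpha^{N}$ for all $N\in\N$. The next lemma says that passing to a higher level bounds all the old numbers at once, and preserves all the old equalities.

\begin{lem}\label{lem:levels}
Let $\beta<\alpha<\omega_1$ and let $x$ be a net of level $\beta$.
\begin{enumerate}
\item If $x$ is $\beta$-moderate, then $|x|\le\rho_\alpha^{-1}$.
\item $x$ is $\alpha$-moderate if and only if it is $\beta$-moderate.
\item $x$ is $\alpha$-negligible if and only if it is $\beta$-negligible.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\alpha$. For $N\in\mathbb Z$, the inequality $|x|\le\rho_\alpha^N$ means that
\begin{equation}\label{eq:level}
|x|\le\rho_{\alpha[n]}^{\,nN}\quad\text{holds at level $\alpha[n]$, for all large }n.
\end{equation}
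For large $n$ we have $\beta\le\alpha[n]$.

(i): Let $|x|\le\rho_\beta^{-M}$. If $\alpha[n]=\beta$, then $|x|\le\rho_{\alpha[n]}^{-n}$ as soon as $n\ge M$. If $\alpha[n]>\beta$, the same inequality follows from the induction hypothesis. This is \eqref{eq:level} with $N=-1$.

(ii): One implication is (i). If $x$ is $\alpha$-moderate, then by \eqref{eq:level} it is $\alpha[n]$-moderate for large $n$, and hence $\beta$-moderate by induction.

(iii): A $\beta$-negligible net is $\alpha[n]$-negligible whenever $\beta\le\alpha[n]$, by induction. Thus \eqref{eq:level} holds for every $N$. Conversely, (i) gives $\rho_\alpha\le\rho_\beta^N$ for all $N$, so $|x|\le\rho_\alpha$ already implies that $x$ is $\beta$-negligible.
\end{proof}

\begin{thm}\label{thm:ring}
\
\begin{enumerate}
\item The nets that are $\alpha$-moderate for some $\alpha<\omega_1$ form a gauge that extends the $\rho$-gauge and satisfies \textup{(G1)}, \textup{(G2)} and \textup{(G3)}.
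\item Using only the levels $0$ and $1$, the nets $x$ with $|x|^k\le\rho_1^{-1}$ for every $k\in\N$ form a gauge that extends the $\rho$-gauge and satisfies \textup{(G1)} and \textup{(G2)}.
\end{enumerate}
\end{thm}

\begin{proof}
(i): By Lem.~\ref{lem:levels}, these nets form a solid algebra, and a net of level $\alpha$ is moderate (negligible) if and only if it is $\alpha$-moderate ($\alpha$-negligible). In particular, the gauge extends the $\rho$-gauge.

Countably many moderate nets have a common level $\alpha$, and each of them is bounded by $\rho_{\alpha+1}^{-1}$. This is (G1). If $\nu\to\infty$ has level $\alpha$, then $\rho_\alpha^\nu$ is $\alpha$-negligible. This is (G2). Finally, let $z_j$ be negligible nets of level $\alpha$. Apply Lem.~\ref{lem:over} at level $\alpha$, with $w=\rho^{-1}$, to the properties ``$|z_j|\le\rho_\alpha^k$ for all $j\le k$''. Then each $z_j$ is bounded by the negligible net $\rho_\alpha^\nu$. This is (G3).

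(ii): These nets form a solid algebra, for which $\rho_1$ is negligible. By Lem.~\ref{lem:levels}, its nets of level $0$ are the $0$-moderate ones, and every $0$-negligible net is bounded by $\rho_1$. Hence it is a gauge extending the $\rho$-gauge. If $\nu\to\infty$, then $b:=\rho_1^{-1/\nu}$ is moderate and $b^{-\nu}=\rho_1$, which proves (G2). Given moderate nets $x_j$, choose $\nu$ by Lem.~\ref{lem:over} for the properties ``$|x_j|^k\le\rho_1^{-1}$ for all $j\le k$''. Then $|x_j|\le b$ for each $j$, which proves (G1).
\end{proof}

\section{Generalized smooth functions over an arbitrary gauge}\label{sec:GSF}

In this section the gauge is arbitrary. We write $\|f\|_A:=\sup_A|f|$ and $B(A,r):=\{x\in\R^n\mid\dist(x,A)\le r\}$.

\subsection{Definition and composition}

Following \cite{GKV}, a set $K\subseteq\Rt^n$ is \emph{functionally compact} if
\[
K=[K_\eps]:=\{[x_\eps]\mid x_\eps\in K_\eps\text{ for $\eps$ small}\},
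\]
where the sets $K_\eps\subseteq\R^n$ are compact and nonempty and $\max_{x\in K_\eps}|x|$ is moderate. Examples are points and \emph{boxes}, i.e.~products of intervals $[a,b]$ with $b-a>0$. We always represent a box by a net of real boxes.

\begin{defn}\label{def:GSF}
Let $X\subseteq\Rt^n$ and $Y\subseteq\Rt^d$. A net $f_\eps\in\Coo(\R^n,\R^d)$ is \emph{moderate on $X$} if for every functionally compact $[K_\eps]\subseteq X$ and every $\gamma\in\N^n$ there is a moderate $b\ge1$ with
\begin{equation}\label{eq:mod}
\|\partial^\gamma f_\eps\|_{B(K_\eps,1/b_\eps)}\le b_\eps\quad\text{for $\eps$ small}.
\end{equation}
A map $f:X\to Y$ is a \emph{generalized smooth function}, written $f\in\GC(X,Y)$, if $f([x_\eps])=[f_\eps(x_\eps)]$ on $X$ for such a net.
\end{defn}

If $[L_\eps]\subseteq[K_\eps]$ are functionally compact, then $\max_{x\in L_\eps}\dist(x,K_\eps)$ is negligible, as one sees by considering a net of maximum points. Hence \eqref{eq:mod} for $(K_\eps)$ implies \eqref{eq:mod} for $(L_\eps)$, with $2b$ in place of $b$. In particular, the condition does not depend on the net representing $K$.

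\begin{thm}\label{thm:cat}
Let $(f_\eps)$ be moderate on $X$.
\begin{enumerate}
\item The map $f([x_\eps]):=[f_\eps(x_\eps)]$ is well defined and sharply continuous on $X$.
\item $f$ vanishes on a functionally compact set $[K_\eps]\subseteq X$ if and only if $\|f_\eps\|_{K_\eps}$ is negligible.
\item If $(g_\eps)$ is moderate on $f(X)$, then $(g_\eps\circ f_\eps)$ is moderate on $X$.
\end{enumerate}
Thus the subsets of the spaces $\Rt^n$ and the GSF form a category with finite products.
\end{thm}

\begin{proof}
Let $K=[K_\eps]\subseteq X$ be functionally compact. By \eqref{eq:mod} and the mean value theorem there is a moderate $b\ge1$ such that, for $\eps$ small,
\[
|f_\eps(y)-f_\eps(x)|\le b_\eps|y-x|\qquad(x\in K_\eps,\ |y-x|\le1/b_\eps).
\]
Taking a point for $K$ gives (i). For (ii), evaluate $f$ at a net of maximum points of $|f_\eps|$ on $K_\eps$. For (iii), note that $f(K)=[f_\eps(K_\eps)]$ is functionally compact. For every moderate $c\ge1$, the map $f_\eps$ sends $B(K_\eps,1/(b_\eps c_\eps))$ into $B(f_\eps(K_\eps),1/c_\eps)$. The chain rule now gives \eqref{eq:mod} for $g_\eps\circ f_\eps$.
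\end{proof}

\subsection{Differential calculus}

\begin{lem}\label{lem:interp}
Let $(f_\eps)$ be moderate on a box $[Q_\eps]$. For every $\gamma$ there is a moderate net $b$ such that
$\|\partial^\gamma f_\eps\|_{Q_\eps}\le b_\eps\|f_\eps\|_{Q_\eps}^{1/2}$ for $\eps$ small.
\end{lem}

\begin{proof}
On the unit cube we have the classical interpolation inequality
\[
\|g\|_{\mathcal C^k}\le C_k\|g\|_{\mathcal C^0}^{1/2}\|g\|_{\mathcal C^{2k}}^{1/2}.
\]
Rescaling $Q_\eps$ to the unit cube introduces only powers of the side lengths and of their inverses, and these are moderate.
\end{proof}

It will matter that the exponent $1/2$ does not depend on $\gamma$. By the lemma, $\partial^\gamma f:=[\partial^\gamma f_\eps(-)]$ is independent of the defining net on every union of boxes, in particular on sharply open sets. Fixing $x$, we see that the same holds for the $t$-derivatives of a GSF on $X\times J_r^l$, for arbitrary $X$. The Leibniz rule and the chain rule hold because they hold for each $\eps$. The same $\eps$-wise argument gives primitives, Taylor's formula, and the mean value, intermediate value and extreme value theorems on boxes, as in \cite[Secs.~5, 6]{GKV}.

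\subsection{$\sigma$-compact domains and manifolds}

\begin{defn}
A set $X\subseteq\Rt^n$ is \emph{$\sigma$-compact} if it has functionally compact subsets $K^0\subseteq K^1\subseteq\cdots$, called an \emph{exhaustion}, such that every functionally compact subset of $X$ lies in some $K^j$. For a nonempty locally closed set $M\subseteq\R^n$, we denote by $\csp M$ the union of the sets $[C]$ with $C\subseteq M$ compact.
\end{defn}

\begin{lem}\label{lem:sigma}
Functionally compact sets, the sets $\csp M$, and finite products of $\sigma$-compact sets are $\sigma$-compact.
\end{lem}

\begin{proof}
The first claim is trivial. The last holds because projections of functionally compact sets are functionally compact. For the second, the function
\[
\varphi(x):=\min\{\dist(x,\overline M\setminus M),\ (1+|x|)^{-1}\}
\]
is Lipschitz and positive on $M$, and the sets $C_j:=\{x\in\overline M\mid\varphi(x)\ge1/j\}$ are compact subsets of $M$. Let $[L_\eps]\subseteq\csp M$ be functionally compact. A net of minimum points of $\varphi$ on $L_\eps$ defines a point of $\csp M$. Hence there is a real $\delta>0$ with $\varphi\ge\delta$ on $L_\eps$ for $\eps$ small. Every point of $[L_\eps]$ has a representative in $M$, and therefore lies in $[C_j]$ if $j\ge2/\delta$.
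\end{proof}

A smooth map $f:M\to N$ between submanifolds of Euclidean spaces induces a GSF $\csp M\to\csp N$. Indeed, extend $f$ smoothly to an open set $\Omega\supseteq M$, choose cutoffs $\chi_j\in\mathcal D(\Omega)$ that are eventually $1$ on each compact subset of $\Omega$, and use the net $\chi_{\nu_\eps}f$ with $\nu\to\infty$. This defines a faithful, product preserving functor from manifolds to $\sigma$-compact sets.

\subsection{Embedding of Schwartz distributions}\label{subsec:emb}

We use two results of \cite{GKV}. By \cite[Lem.~18]{GKV}, a GSF on $X\subseteq\rti^n$ in the sense of that paper is a map defined by a net $f_\eps\in\Coo(\R^n,\R^d)$ whose derivatives are $\rho$-moderate at every representative of every point of $X$. By \cite[Thm.~25]{GKV}, for $\Omega\subseteq\R^n$ open, $\mathcal D'(\Omega)$ has a linear embedding into the algebra of these maps on $\csp\Omega$ that commutes with restrictions and derivatives and sends each $f\in\Coo(\Omega)$ to $[x_\eps]\mapsto[f(x_\eps)]$.

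\begin{thm}\label{thm:emb}
Assume that the gauge extends the $\rho$-gauge. Let $X_0\subseteq\rti^n$ be a functionally compact set $[K_\eps]$ or a set $\csp\Omega$, and let $X\subseteq\Rt^n$ be the set given by the same formula over $\Rt$.
\begin{enumerate}
\item A net defining a GSF on $X_0$ in the sense of \cite{GKV} is moderate on $X$. It defines $0$ on $X_0$ if and only if it defines $0$ on $X$.
\item There are linear injections $\iota:\mathcal D'(\Omega)\to\GC(\csp\Omega,\Rt)$ that commute with restrictions and derivatives, and satisfy $\iota(f)([x_\eps])=[f(x_\eps)]$ for $f\in\Coo(\Omega)$. In particular, $\Coo(\Omega)$ is a subalgebra.
\end{enumerate}
\end{thm}

\begin{proof}
By the proof of Lem.~\ref{lem:sigma}, it suffices to prove (i) for $X_0=[K_\eps]$. Suppose that, for some $\gamma$, \eqref{eq:mod} fails for every $b=\rho^{-N}$. Then there are $\eps_N\downarrow0$ and $y_N\in B(K_{\eps_N},\rho_{\eps_N}^N)$ with $|\partial^\gamma f_{\eps_N}(y_N)|>\rho_{\eps_N}^{-N}$. Set $x_{\eps_N}:=y_N$ and choose $x_\eps\in K_\eps$ for all other $\eps$. This net represents a point of $X_0$, and $\partial^\gamma f_\eps(x_\eps)$ is not $\rho$-moderate, a contradiction. So $(f_\eps)$ is moderate on $X$.

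Over either ring, the net defines $0$ exactly when the level $0$ net $\|f_\eps\|_{K_\eps}$ is negligible. This proves (i). Composing with the embedding of \cite{GKV} gives (ii).
\end{proof}

Since the extension uses the same nets, it preserves products, derivatives and compositions. Applied to the $\rho$-gauge itself, the proof shows that Def.~\ref{def:GSF} agrees with the definition in \cite{GKV}.

\section{Germs and formal power series}\label{sec:germs}

Throughout this section, $X\subseteq\Rt^n$ is $\sigma$-compact with exhaustion $K^j=[K^j_\eps]$, and $t=(t_1,\dots,t_l)$. For nets $y$ and $z\ge0$ we write $y\lesssim z$ if $|y|\le bz$ for some moderate $b$. We begin with a version of Borel's lemma.

\begin{lem}\label{lem:Borel}
Assume \textup{(G1)}. For each $\gamma\in\N^l$ let $(a_{\gamma,\eps})$ be moderate on $X$. Then there is a net $\nu\to\infty$ such that
\[
u_\eps(x,t):=\sum_{|\gamma|\le\nu_\eps}a_{\gamma,\eps}(x)\frac{t^\gamma}{\gamma!}
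\]
is moderate on $X\times J_1^l$.
\end{lem}

\begin{proof}
By (G1), a single moderate $b\ge1$ satisfies
\[
\|\partial^\kappa a_{\gamma,\eps}\|_{B(K^j_\eps,1/b_\eps)}\le b_\eps\quad\text{for $\eps$ small},
\]
for each triple $(j,\kappa,\gamma)$. By Lem.~\ref{lem:over} there is $\nu\to\infty$ such that, for $\eps$ small, this holds simultaneously for all $j,|\kappa|,|\gamma|\le\nu_\eps$. Now fix $j$, $\kappa$ and $\delta\in\N^l$. For $\eps$ small we obtain
\[
|\partial_x^\kappa\partial_t^\delta u_\eps|\le b_\eps\sum_{\gamma\in\N^l}\frac{2^{|\gamma|}}{\gamma!}=e^{2l}b_\eps
\quad\text{on }B(K^j_\eps,1/b_\eps)\times[-2,2]^l.\qedhere
\]
\end{proof}

The second lemma is a quasi-analyticity property.

\begin{lem}\label{lem:flat}
Assume \textup{(G1)} and \textup{(G2)}. Let $(h_\eps)$ be moderate on $X\times J_s^l$, where $s>0$. Suppose that for each $j$ there is a negligible $z\ge0$ such that
\[
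\|\partial_t^\gamma h_\eps(\cdot,0)\|_{K^j_\eps}\lesssim z_\eps\qquad\text{for every }\gamma\in\N^l.
\]
Then $h=0$ on $X\times J_r^l$ for some $r>0$.
\end{lem}

\begin{proof}
Fix $j$. By (G1) and Lem.~\ref{lem:over} there are a moderate $b$ and a net $\nu\to\infty$ such that, for $\eps$ small and all $|\gamma|\le\nu_\eps$,
\[
\|\partial_t^\gamma h_\eps(\cdot,0)\|_{K^j_\eps}\le b_\eps z_\eps,\qquad
\|\partial_t^\gamma h_\eps\|_{K^j_\eps\times[-s_\eps,s_\eps]^l}\le b_\eps.
\]
By (G2) there is $r_j>0$ with $r_j\le\min(s,1)$ and $r_j^\nu$ negligible. The classical Taylor formula with remainder of order $\nu_\eps$ gives
\[
|h_\eps(x,t)|\le e^l\,b_\eps\bigl(z_\eps+r_{j,\eps}^{\nu_\eps}\bigr)
\qquad\bigl(x\in K^j_\eps,\ t\in[-r_{j,\eps},r_{j,\eps}]^l\bigr).
\]
Hence $h=0$ on $K^j\times J_{r_j}^l$. By (G1), the $r_j$ have a lower bound $r>0$.
\end{proof}

A \emph{germ along $X$} is a GSF on some $X\times J_r^l$, $r>0$, where two such maps are identified if they agree for a smaller $r>0$.

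\begin{thm}\label{thm:Taylor}
Assume \textup{(G1)}, \textup{(G2)} and \textup{(G3)}. Then the Taylor map
\[
u\longmapsto\sum_{\gamma\in\N^l}\partial_t^\gamma u(\cdot,0)\frac{t^\gamma}{\gamma!}
\]
is a bijection from the $\Rt^d$-valued germs along $X$ onto $\GC(X,\Rt^d)[[t_1,\dots,t_l]]$.
\end{thm}

\begin{proof}
Surjectivity is Lem.~\ref{lem:Borel}. If the Taylor series of $u$ vanishes, then the countably many nets $\|\partial_t^\gamma u_\eps(\cdot,0)\|_{K^j_\eps}$ are negligible by Thm.~\ref{thm:cat}(ii). By (G3) they have a common negligible bound. Lem.~\ref{lem:flat} then shows that the germ of $u$ is zero.
\end{proof}

We write $j^mu:=(\partial_x^\gamma u)_{|\gamma|\le m}$, with values in $\Rt^D$. The following result makes no assumption on the number or the type of the equations.

\begin{cor}\label{cor:formal}
Assume \textup{(G1)}, \textup{(G2)} and \textup{(G3)}. Let $W\subseteq\Rt^n\times\Rt^D$ be sharply open and $F\in\GC(W,\Rt^p)$. Let $\hat u\in\Rt[[x_1,\dots,x_n]]^d$ satisfy $(0,j^m\hat u(0))\in W$, and suppose that substituting $(x,j^m\hat u)$ into the Taylor series of $F$ at this point gives $0$. Then $\hat u$ is the Taylor series of a unique germ $u$, and $F(x,j^mu(x))=0$ in a sharp neighbourhood of $0$.
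\end{cor}

\begin{proof}
Apply Thm.~\ref{thm:Taylor}, with a point in place of $X$ and $x$ in place of $t$, to obtain $u$. By sharp continuity, $F(x,j^mu(x))$ is defined near $0$. By the chain rule its Taylor series vanishes, so its germ is zero.
\end{proof}

\section{The Cauchy problem for normal PDE}\label{sec:PDE}

\subsection{Existence and uniqueness}

\begin{defn}
Let $X\subseteq\Rt^n$ be a box, or $X=\csp\Omega$ with $\Omega\subseteq\R^n$ open. A \emph{normal Cauchy problem} on $X$ is a system
\begin{equation}\label{eq:CP}
\partial_tu=F(x,t,j^mu),\qquad u(\cdot,0)=u_0,
\end{equation}
where $m\in\N$, $u_0\in\GC(X,\Rt^d)$, and $F$ is an $\Rt^d$-valued GSF on
\[
W:=\{(x,t,p)\mid x\in X,\ |t|\le s,\ |p-j^mu_0(x)|\le s\}
\]
for some $s>0$. A \emph{solution} is a map $u\in\GC(X\times J_r,\Rt^d)$, $r>0$, such that $(x,t,j^mu(x,t))\in W$ and \eqref{eq:CP} holds at every point.
\end{defn}

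Since $m$ is arbitrary, systems solved for a higher $t$-derivative reduce to this form. Parameters can be treated as further variables $x$. The real and imaginary parts of Lewy's equation form such a system, and so does the heat equation in both time directions. Over the rings of Thm.~\ref{thm:ring}, data and coefficients may be arbitrary distributions.

\begin{thm}\label{thm:PL}
Assume \textup{(G1)} and \textup{(G2)}. Then every normal Cauchy problem has a solution, and any two solutions coincide on $X\times J_r$ for some $r>0$.
\end{thm}

\begin{proof}
Let $(F_\eps)$ and $(u_{0,\eps})$ define $F$ and $u_0$. If $X$ is a box, let $K^j:=X$. Otherwise let $K^j:=[C_j]$, where the $C_j$ are finite unions of real cubes whose interiors exhaust $\Omega$. In both cases Lem.~\ref{lem:interp} applies on $K^j$ and on $K^j\times J_r$.

\emph{Existence.} For each $\eps$, the classical problem with right hand side $F_\eps$ and datum $u_{0,\eps}$ has a unique formal solution $\sum_ka_{k,\eps}(x)t^k/k!$. Here $a_{0,\eps}=u_{0,\eps}$. The coefficient $a_{k+1,\eps}$ is a polynomial, independent of $\eps$, in derivatives of $a_{0,\eps},\dots,a_{k,\eps}$ and in functions $(\partial^\kappa F_\eps)(x,0,j^mu_{0,\eps}(x))$. By induction and Thm.~\ref{thm:cat}(iii), each $(a_{k,\eps})$ is moderate on $X$.

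Let $u_\eps$ and $\nu$ be given by Lem.~\ref{lem:Borel}. Then $u(\cdot,0)=u_0$. By the mean value theorem and (G1), there is $b\ge1$ in $\Rt$ with $|j^mu(x,t)-j^mu_0(x)|\le b|t|$ on $X\times J_1$. Hence the jet of $u$ stays in $W$ for $|t|\le s':=\min(s,1)/b$, and the residual
\[
h_\eps:=\partial_tu_\eps-F_\eps(x,t,j^mu_\eps)
\]
is moderate on $X\times J_{s'}$. By construction, $\partial_t^kh_\eps(\cdot,0)=0$ for $k<\nu_\eps$. Lem.~\ref{lem:flat}, with $z=0$, shows that $u$ is a solution on some $X\times J_r$.

\emph{Uniqueness.} Let $u$ and $v$ be any two solutions on $X\times J_r$, with defining nets $u_\eps$, $v_\eps$ and residuals $h_\eps$, $\bar h_\eps$. Put $w_\eps:=u_\eps-v_\eps$, fix $j$, and write $K_\eps:=K^j_\eps$. The net
\[
z_\eps:=\Bigl(\|h_\eps-\bar h_\eps\|_{K_\eps\times[-r_\eps,r_\eps]}+\|w_\eps(\cdot,0)\|_{K_\eps}\Bigr)^{1/2}
\]
is negligible. By Lem.~\ref{lem:interp}, every derivative of $h_\eps-\bar h_\eps$ and of $w_\eps(\cdot,0)$ is $\lesssim z_\eps$, uniformly on the respective sets. We prove by induction on $k$ that
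\begin{equation}\label{eq:ind}
\|\partial_x^\gamma\partial_t^kw_\eps(\cdot,0)\|_{K_\eps}\lesssim z_\eps\qquad\text{for every }\gamma.
\end{equation}
The case $k=0$ has just been shown. Assume \eqref{eq:ind} up to order $k$, and apply $\partial_x^\gamma\partial_t^k$ at $t=0$ to the identity
\[
\partial_tw_\eps=h_\eps-\bar h_\eps+F_\eps(x,t,j^mu_\eps)-F_\eps(x,t,j^mv_\eps).
\]
The contribution of $F_\eps(x,t,j^mu_\eps)$ is a fixed polynomial in two kinds of arguments: derivatives of $u_\eps$ of order at most $k$ in $t$, and functions $(\partial^\kappa F_\eps)(x,0,j^mu_\eps(x,0))$. These arguments, and their counterparts for $v_\eps$, have moderate bounds on $K_\eps$.

Replacing $u_\eps$ by $v_\eps$ changes an argument of the first kind by $\lesssim z_\eps$, by the induction hypothesis. It changes an argument of the second kind by $\lesssim z_\eps$ as well. This follows from the case $k=0$ and the mean value theorem, because \eqref{eq:mod} bounds the derivatives of $F_\eps$ on a neighbourhood of invertible radius of $\{(x,0,j^mu_\eps(x,0))\mid x\in K_\eps\}$. The two values of the polynomial therefore differ by $\lesssim z_\eps$, which proves \eqref{eq:ind} for $k+1$.

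Lem.~\ref{lem:flat} now shows that the germ of $u-v$ is zero.
\end{proof}

\begin{rem}
For the gauge of Thm.~\ref{thm:ring}(i), the lifespan depends only on the level of the problem. Suppose that $X$, $F$, $u_0$ and $s$ are given by nets of level $\alpha$. We can take $b=\rho_{\alpha+1}^{-1}$ in Lem.~\ref{lem:Borel}, and then $b^{-1}=r_j=\rho_{\alpha+2}$ in Lem.~\ref{lem:flat}. In particular, all the normal Cauchy problems of level $0$, i.e.~those given by nets as in \cite{GKV}, are solvable on the single interval $|t|\le[\rho_2]$.
\end{rem}

\subsection{Necessity of the conditions on the gauge}

We identify $\Rt^2$ with $\Rt+i\Rt$. A \emph{periodic net} is a net of smooth $2\pi$-periodic functions $f_\eps:\R\to\mathbb C$ such that $\|f_\eps^{(k)}\|_\R$ is moderate for every $k$. We denote its Fourier coefficients by $c_n(f_\eps)$.

\begin{thm}\label{thm:char}
For any gauge, the following are equivalent:
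\begin{enumerate}
\item \textup{(G1)} and \textup{(G2)} hold.
\item Every normal Cauchy problem has a solution, unique as a germ.
\item For every $f\in\GC([-1,8],\Rt^2)$, the Cauchy--Riemann problem $\partial_tu=i\partial_xu$, $u(\cdot,0)=f$, has a solution.
\item Every periodic net is equivalent to a trigonometric polynomial of moderate degree. That is, $\|f_\eps-\sum_{|n|\le L_\eps}c_n(f_\eps)e^{inx}\|_\R$ is negligible for some moderate net $L$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) is Thm.~\ref{thm:PL}, and (ii)$\Rightarrow$(iii) is trivial.

(i)$\Rightarrow$(iv): By (G1) and Lem.~\ref{lem:over}, $\|f_\eps^{(\nu_\eps)}\|_\R\le b_\eps$ for some moderate $b$ and some $\nu\to\infty$. Hence $|c_n(f_\eps)|\le b_\eps|n|^{-\nu_\eps}$. By (G2) there is a moderate net $L$ of positive integers with $L^{-\nu}$ negligible. The sum of the $|c_n|$ over $|n|>L$ is at most $2bL^{1-\nu}$, which is negligible.

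To close the circle, we show that each of (iii) and (iv) implies the following statement, and that it implies (i).
\begin{enumerate}[label=($*$)]
\item For every periodic net there are a moderate $b\ge2$ and a negligible $z\ge0$ such that, for $\eps$ small, $|c_n(f_\eps)|\le b_\eps e^{-n/b_\eps}+z_\eps$ for all $n\ge1$.
\end{enumerate}

(iv)$\Rightarrow$($*$): Take $b:=\max(2,L,e\|f_\eps\|_\R)$.

(iii)$\Rightarrow$($*$): Let $(u_\eps)$ define a solution with the periodic datum $(f_\eps)$ on $[-1,8]\times J_r$, where $0<r_\eps\le1$. Regard $R_\eps:=[-1,8]\times[-r_\eps,r_\eps]$ as a subset of $\mathbb C$. The equation says that $\|\bar\partial u_\eps\|_{R_\eps}$ is negligible. The function
\[
g_\eps(\zeta):=u_\eps(\zeta)-\frac1\pi\int_{R_\eps}\frac{\bar\partial u_\eps(\omega)}{\zeta-\omega}\,\dd A(\omega)
\]
is holomorphic in the interior of $R_\eps$, and $\|g_\eps-u_\eps\|_{R_\eps}$ is negligible. Hence $|g_\eps|\le M_\eps$ on $R_\eps$ and $|g_\eps-f_\eps|\le z_\eps$ on $[0,7]$, with $M$ moderate and $z$ negligible. Cauchy's estimates give $|g_\eps^{(k)}|\le M_\eps k!\,r_\eps^{-k}$ on $[0,7]$.

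Fix $\eps$ and $n\ge1$, and set
\[
S\psi(x):=\tfrac12\bigl(\psi(x)-\psi(x+\pi/n)\bigr),\qquad k:=\lfloor nr_\eps/9\rfloor.
\]
Then $c_n(S^kf_\eps)=c_n(f_\eps)$. Since $2\pi+k\pi/n<7$, on $[0,2\pi]$ we have $|S^k(f_\eps-g_\eps)|\le z_\eps$ and
\[
|S^kg_\eps|\le\Bigl(\frac{\pi}{2n}\Bigr)^kM_\eps k!\,r_\eps^{-k}\le M_\eps\Bigl(\frac\pi{18}\Bigr)^k\le M_\eps e^{-k}.
\]
Therefore, for $\eps$ small,
\begin{equation}\label{eq:decay}
|c_n(f_\eps)|\le M_\eps e^{1-nr_\eps/9}+z_\eps\qquad\text{for all }n\ge1.
\end{equation}
This gives ($*$) with $b:=\max(2,eM,9/r)$.

($*$)$\Rightarrow$(i): The estimate in ($*$) remains valid if $b$ is increased. For $n\ge4b^4$ we have $be^{-n/b}\le be^{-2b\sqrt n}\le\frac12e^{-b\sqrt n}$. Consequently, for $\eps$ small and all $n$,
\begin{equation}\label{eq:gap}
n\ge4b_\eps^4\ \text{ and }\ |c_n(f_\eps)|\ge e^{-b_\eps\sqrt n}\quad\Longrightarrow\quad|c_n(f_\eps)|\le2z_\eps.
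\end{equation}
We apply this to three periodic nets. Each has its own $b$ and $z$, and $N:=\lceil4b^4\rceil$. We use $\log n\le\sqrt n$ without further mention.

The first net is the ordinary smooth function
\begin{equation}\label{eq:f0}
f(x):=\sum_{n\ge1}e^{-\sqrt n}e^{inx}.
\end{equation}
By \eqref{eq:gap}, the strictly positive net $\eta:=e^{-\sqrt N}$ is negligible.

To prove (G2), let $\nu\to\infty$. Decreasing $\nu$, we may assume that it is moderate. The functions
\[
f_\eps(x):=\sum_{n\ge1}n^{-\nu_\eps}e^{-n\eta_\eps}e^{inx}
\]
are smooth, and $|f_\eps^{(k)}|\le2$ as soon as $\nu_\eps\ge k+2$. So they form a periodic net. Take $b\ge\nu+1$. Since $N\eta\le1$, we have $c_N\ge e^{-1}N^{-\nu}\ge e^{-b\sqrt N}$. By \eqref{eq:gap}, $N^{-\nu}$ is negligible.

To prove (G1), let $x_k$ be moderate nets, and set
\[
\lambda_k:=2+k+\sum_{p\le k}\lceil|x_p|\rceil,\qquad
f_\eps(x):=\sum_{k\ge0}\lambda_{k,\eps}^{-k}\,e^{i\lambda_{k,\eps}x}.
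\]
The $\lambda_k$ are moderate and strictly increasing in $k$, and $|f_\eps^{(m)}|\le1+\sum_{k\le m}\lambda_{k,\eps}^m$. So this is a periodic net. Take $b\to\infty$ and fix $k$. For $\eps$ small, the coefficient $\lambda_k^{-k}$ is at least $e^{-b\sqrt{\lambda_k}}$. It also exceeds $2z$, because $\lambda_k^k$ is moderate. Hence \eqref{eq:gap} forces $|x_k|\le\lambda_k<4b^4$.
\end{proof}

\begin{cor}\label{cor:sharp}
\
\begin{enumerate}
\item Over every ring $\rti$, and over every other gauge of Ex.~\ref{exa:fail}, there is a GSF datum for which the Cauchy--Riemann problem has no solution on $[-1,8]\times J_r$ for any $r>0$.
\item Over any gauge, if the Cauchy--Riemann problem with the smooth datum \eqref{eq:f0} has a solution on $[-1,8]\times J_r$, then $r$ is infinitesimal.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Thm.~\ref{thm:char}. For (ii) we may assume $r_\eps\le1$, and $M\to\infty$ in \eqref{eq:decay}. Let $\delta>0$ be real and put $n:=\lceil18\delta^{-1}\log M\rceil$. For $\eps$ small we have
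\[
e^{-\sqrt n}\ge M^{-1/2}>e/M+z.
\]
At any small index with $r_\eps\ge\delta$, however, \eqref{eq:decay} gives $e^{-\sqrt n}\le e/M+z$. Hence $r_\eps<\delta$ for $\eps$ small.
\end{proof}

\section{The Grothendieck topos and flows on function spaces}\label{sec:topos}

\subsection{The site and its function spaces}

Let $\mathbf S$ be the category of $\sigma$-compact sets and GSF. It is small and has finite products. Every set $Y\subseteq\Rt^d$ defines a presheaf $\GC(-,Y)$ on $\mathbf S$, which we also denote by $Y$. Fix a Grothendieck topology on $\mathbf S$ for which all these presheaves are sheaves, for example the finest one \cite[Exp.~II, \S2]{SGA}. Nothing below depends on this choice. Let $\mathbf T$ be the topos of sheaves.

By the Yoneda lemma, $\mathbf T$ contains $\mathbf S$ as a full subcategory, and so it receives a faithful functor from manifolds. For $X\in\mathbf S$, the exponential $Y^X$ is given by
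\[
Y^X(P)=\GC(P\times X,Y)\qquad(P\in\mathbf S).
\]
We call $E=(\Rt^d)^X$ a \emph{function space}. An element of $E(P)$ is a family of maps on $X$ with parameters in $P$. An arrow between function spaces is any rule that sends families to families and commutes with changes of parameters. No estimate on it is assumed.

\begin{defn}
A subsheaf $U\subseteq E$ is \emph{open} if the following holds for all $P\in\mathbf S$ and $l\ge1$: whenever $u\in E(P\times J_s^l)$ and $u|_{t=0}\in U(P)$, the restriction of $u$ to some $P\times J_r^l$, $r>0$, lies in $U$.
\end{defn}

The space $E$ itself is open. Under (G1), so is $\csp\Omega^X$ for every open $\Omega\subseteq\R^d$. Indeed, $|u-u|_{t=0}|\le b|t|$ for a single $b\in\Rt$, and it suffices to choose $r$ such that $br$ is infinitesimal.

\subsection{The Picard--Lindel\"of and implicit function theorems}

In this subsection we assume (G1), (G2) and (G3). Let $E$ and $E'$ be function spaces, let $U\subseteq E$ be open, let $P\in\mathbf S$ and $u_0\in U(P)$, and let
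\[
F:P\times J_s\times U\longrightarrow E'
\]
be an arrow of $\mathbf T$. A \emph{curve} in $E$ is a germ of an element of $E(P\times J_r)$. By Thm.~\ref{thm:Taylor}, applied to $P\times X$, curves correspond bijectively to series in $E(P)[[t]]$. Congruences modulo $t^k$ refer to these series. We omit the parameter in $P$ from the notation. A curve $u$ with $u(0)=u_0$ lies in $U$, and so gives a curve $F(t,u)$ in $E'$. For $w\in E(P)$ we set
\[
\dd F(u_0)w:=\partial_\sigma F(0,u_0+\sigma w)|_{\sigma=0}\in E'(P).
\]

\begin{lem}\label{lem:jet}
Let $v$ and $w$ be curves in $E$ with $v(0)=u_0$, and let $k\ge1$. Then
\[
F(t,v+t^kw)\equiv F(t,v)+t^k\,\dd F(u_0)w(0)\pmod{t^{k+1}}.
\]
In particular, $u\equiv v\pmod{t^k}$ implies $F(t,u)\equiv F(t,v)\pmod{t^k}$.
\end{lem}

\begin{proof}
Since $U$ is open, $G(t,\sigma):=F(t,v(t)+\sigma w(t))$ is an element of $E'(P\times J_r^2)$ for some $0<r\le1$. Thus $G$ is a GSF of finitely many variables. Naturality of $F$ along the maps $t\mapsto(t,t^k)$, $t\mapsto(t,0)$ and $\sigma\mapsto(0,\sigma)$ gives
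\[
G(t,t^k)=F(t,v+t^kw),\quad G(t,0)=F(t,v),\quad\partial_\sigma G(0,0)=\dd F(u_0)w(0).
\]
By the chain rule, the Taylor series of $G(t,t^k)$ is obtained by substituting $\sigma=t^k$ into that of $G$. Since $2k\ge k+1$, the first claim follows. If $u\equiv v\pmod{t^k}$, then $u-v=t^kw$ for some curve $w$ by Thm.~\ref{thm:Taylor}, which gives the second claim.
\end{proof}

\begin{thm}\label{thm:topos}
Assume \textup{(G1)}, \textup{(G2)} and \textup{(G3)}.
\begin{enumerate}
\item If $E'=E$, then there is exactly one curve $u$ with
\[
\partial_tu=F(t,u),\qquad u(0)=u_0.
\]
\item If $F(0,u_0)=0$ and $\dd F(u_0):E(P)\to E'(P)$ is surjective, then there is a curve $u$ with
\[
F(t,u)=0,\qquad u(0)=u_0.
\]
It is unique if $\dd F(u_0)$ is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
Let $u$ be a curve with Taylor series $\sum_ku_kt^k$. By Thm.~\ref{thm:Taylor}, every choice of $u_1,u_2,\ldots\in E(P)$ comes from exactly one curve, and an equation between curves holds if and only if it holds coefficientwise.

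(i): By Lem.~\ref{lem:jet}, the coefficient of $t^k$ in $F(t,u)$ depends only on $u_0,\dots,u_k$. Call it $\Phi_k(u_0,\dots,u_k)$. The differential equation is equivalent to the recursion $(k+1)u_{k+1}=\Phi_k(u_0,\dots,u_k)$, which has exactly one solution.

(ii): The constant coefficient of $F(t,u)$ is $0$. For $k\ge1$, apply Lem.~\ref{lem:jet} with $v:=\sum_{p<k}u_pt^p$. It shows that the coefficient of $t^k$ is $\dd F(u_0)u_k+\Psi_k(u_0,\dots,u_{k-1})$, where $\Psi_k$ is the coefficient of $t^k$ in $F(t,v)$. By surjectivity we can choose $u_1,u_2,\dots$ successively so that all these coefficients vanish. If $\dd F(u_0)$ is bijective, each choice is forced.
\end{proof}

Since $P$ is an arbitrary object of the site, the theorem includes generalized smooth dependence on parameters and on initial values, with one lifespan for the whole family. It also extends to nonlinear targets. Let $N\subseteq\R^d$ be a submanifold and let $q:\Omega\to N$ be a smooth retraction of an open neighbourhood. A \emph{vector field} on $\csp N^X$ is an arrow $V:\csp N^X\to(\Rt^d)^X$ that is tangent to $N$, in the sense that $\dd q(u)V(u)=V(u)$.

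\begin{cor}\label{cor:manifold}
Assume \textup{(G1)}, \textup{(G2)} and \textup{(G3)}. Let $X$ be $\sigma$-compact, for instance $X=\csp M$ for a manifold $M$, and let $V$ be a vector field on $\csp N^X$. For every $u_0\in\csp N^X(P)$ there is exactly one curve $u$ in $\csp N^X$ with $\partial_tu=V(u)$ and $u(0)=u_0$.
\end{cor}

\begin{proof}
By Thm.~\ref{thm:topos}(i), the equation $\partial_tu=V(q\circ u)$ has exactly one solution through $u_0$ in the open subsheaf $\csp\Omega^X$. It remains to show that $u=q\circ u$. This holds modulo $t$. If it holds modulo $t^k$, then Lem.~\ref{lem:jet}, applied to the arrow $u\mapsto\dd q(u)V(q\circ u)$, gives
\[
\partial_t(q\circ u)=\dd q(u)V(q\circ u)\equiv\dd q(q\circ u)V(q\circ u)=\partial_tu\pmod{t^k}.
\]
Hence it holds modulo $t^{k+1}$. The conclusion follows from Thm.~\ref{thm:Taylor}.
\end{proof}

\begin{example}\label{exa:wave}
We work over the ring of Thm.~\ref{thm:ring}(i).
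\begin{enumerate}
\item The map $u\mapsto u\circ u$ is an arrow on $\csp\R^{\csp\R}$. Hence the equation $\partial_tu(x,t)=u(u(x,t),t)$ has a unique local solution for every GSF datum $\csp\R\to\csp\R$.
\item Let $X=\csp{\R^{1+n}}$ and $E=\Rt^X$. Let $S$ be the continuous linear operator on $\Coo(\R^{1+n})$ that solves the wave equation $\Box v=f$ with zero Cauchy data. Each seminorm of $Sf$ is bounded by a seminorm of $f$. Together with Lem.~\ref{lem:interp}, this shows that applying $S$ to representatives defines an arrow $E\to E$.

Let $u_0\in\GC(X,\Rt)$ satisfy $\Box u_0=f$. Let $H$ be any GSF on $X\times\Rt^D$, for example a polynomial with distributions as coefficients. The arrow
\[
F(g,u):=u-u_0-g\,S\bigl(H(x,j^mu)\bigr)
\]
satisfies $F(0,u_0)=0$ and $\dd F(u_0)=\mathrm{id}$. By Thm.~\ref{thm:topos}(ii) there is $r>0$ such that, for every coupling constant $|g|\le r$, the equation
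\[
\Box u=f+g\,H(x,j^mu)
\]
has a solution on all of $X$ with the same Cauchy data as $u_0$. The order $m$ is arbitrary, and the Taylor series of $u$ in $g$ is the usual perturbation series.
\end{enumerate}
\end{example}

\subsection{The converse}

\begin{thm}\label{thm:converse}
Suppose that, for a given gauge, every arrow $F:E\to E$ of every function space $E=(\Rt^d)^X$ has exactly one germ of integral curve through each $u_0\in\GC(X,\Rt^d)$. Then \textup{(G1)}, \textup{(G2)} and \textup{(G3)} hold.
\end{thm}

\begin{proof}
The map $u\mapsto i\partial_xu$ is an arrow on $(\Rt^2)^{[-1,8]}$, so (G1) and (G2) follow from Thm.~\ref{thm:char}.

For (G3), let $z_k$ be negligible nets. By Lem.~\ref{lem:Borel} there is a net $(g_\eps)$, moderate on $J_1$, with $g_\eps^{(k)}(0)=z_{k,\eps}$ for $\eps$ small, for each $k$. Choose $\psi\in\mathcal D((-\frac12,\frac12))$ with $\psi(0)=1$. The net
\[
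u_\eps(x,t):=\sum_{k\in\N}\psi(x-k)\,g_\eps^{(k)}(t)
\]
defines a GSF on $\csp\N\times J_1$ that satisfies $\partial_tu(x,t)=u(x+1,t)$ and $u(\cdot,0)=0$. The shift is an arrow on $\Rt^{\csp\N}$, so uniqueness implies that $g=u(0,\cdot)$ vanishes on some $J_r$. By Lem.~\ref{lem:interp} and (G1), there is a single moderate $b$ such that each $z_k$ is bounded by the negligible net $b_\eps\|g_\eps\|_{[-r_\eps,r_\eps]}^{1/2}$.
\end{proof}

\section{Conclusions and future perspectives}

Cartesian closedness, the embedding of all distributions, and an unconditional theorem of local existence and uniqueness can be had in one theory. Whether such a theorem holds depends only on the ring of scalars. The Robinson--Colombeau ring has too few infinite numbers to bound all the derivatives of a function at once, while the hyperreals have too few negligible numbers to discard a Taylor remainder. The rings of Thm.~\ref{thm:ring} avoid both obstructions and keep every equality of the original theory.

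Two questions remain open. Thm.~\ref{thm:topos}(ii) produces solution curves, and we do not know whether an arrow whose differential is invertible throughout an open subsheaf must be invertible between open subsheaves. Also, the gauge of Thm.~\ref{thm:ring}(ii) needs only the two indices $n$ and $\eps$, whereas our construction of a gauge that also satisfies (G3) is transfinite. We do not know whether the latter can be replaced by an equally explicit one.

\end{document}
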